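\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{TheoremA}{Theorem}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Warning}[Lemma]{Warning}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\one}{\mathbf 1}

\title[Nonlinear random resistor networks]{Nonlinear random resistor networks, stationary flows and 2-scale homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider stationary ergodic resistor networks on simple point processes in which every filament obeys an arbitrary monotone current--voltage law. We prove that a.s.\ the rescaled current--voltage characteristic of a large box has a deterministic limit, under the sole condition that the cell formula for the effective law is finite. This condition cannot be dropped. No coercivity, growth condition, reversal symmetry, connectivity or bound on the length of the filaments is assumed. The limit is given by a variational problem for several macroscopic potentials subject to order constraints. For irreducible networks one potential suffices. The Ohmic case contains Faggionato's theorem on the conductivity of the Miller--Abrahams network. Other cases include non-Ohmic hopping up to its breakdown field, random diode networks, and maximal flows with directed ergodic capacities.

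\smallskip\noindent
{\em Keywords}: Simple point process, Miller--Abrahams resistor network, monotone network, maximal flow, homogenization, 2-scale convergence.

\smallskip\noindent
{\em AMS 2020 Subject Classification}: 60G55, 60K37, 74Q05, 82D30.
\end{abstract}

\maketitle

\section{Introduction}

Hopping conduction in a doped semiconductor is commonly described by the Miller--Abrahams (MA) resistor network \cite{MA}. The nodes are the impurity positions $x$, each carrying an energy $E_x$. Any two nodes are joined by a filament of conductance
\begin{equation}\label{MA}
c_{x,y}=\exp\Big\{-\frac2\gamma|x-y|-\frac\beta2\big(|E_x|+|E_y|+|E_x-E_y|\big)\Big\}.
\end{equation}
Let $\sigma_\ell$ be the current that crosses a box of side $\ell$ when a unit voltage is applied along the first direction. For a class of ergodic networks containing \eqref{MA}, Faggionato \cite[Theorem~1]{F1} proved that
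\begin{equation}\label{ohm}
\lim_{\ell\to\infty}\ell^{2-d}\sigma_\ell=mD_{1,1}\qquad\text{a.s.}
\end{equation}
Here $m$ is the density of nodes and $D$ is the effective homogenized matrix, of which $e_1$ is assumed to be an eigenvector. In \cite{F2} she obtained the scaling limit for connected networks satisfying two moment bounds, along any direction in ${\rm Ker}(D)\cup{\rm Ker}(D)^\perp$.

These results concern filaments that obey Ohm's law, and many transport models are not of this kind. In simplified descriptions of hopping at high field, the current in a filament grows exponentially with the voltage drop (cf.\ \cite{PR}). Power-law conductors \cite{SK} and diodes \cite{Re} are classical models in percolation physics. If the current saturates at a given capacity, one obtains the maximal flow problem \cite{K}. All of these are \emph{monotone networks} \cite{Mi}: the current is a subgradient of a convex function of the voltage drop.

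We recall some rigorous results on nonlinear models. The homogenization of random convex energies goes back to \cite{DM}. Discrete energies are treated in \cite{ACG} under two-sided polynomial bounds, and in \cite{NSS} under moment conditions on the weights and their inverses. In the continuum, \cite{DG,RS} allow integrands with no polynomial upper bound, and \cite{RZ} allows degenerate linear growth. These works use a coercivity bound, which gives compactness of the potentials. For maximal flows with i.i.d.\ undirected capacities on $\Z^d$, the law of large numbers in a domain is proved in \cite{CT} under an exponential moment, and the flow constant is constructed in \cite{RT} without moments.

Our main result (Theorem~\ref{T1}) extends the scaling limit to all stationary ergodic monotone networks whose effective law $\bar\phi$, defined by a cell formula, is finite. Filaments may be arbitrarily weak, stiff or long. They may be short circuits or ideal diodes, and the network need not be connected. In this generality the limit is not determined by $\bar\phi$. Different parts of the network can sit at different macroscopic potentials, and one-way filaments impose inequalities between these potentials. If the network is irreducible, there is one potential and the limit is the expected mixed boundary value problem for $\bar\phi$. Our second result (Theorem~\ref{T2}) is the direct analogue of \eqref{ohm}: along a principal direction the limit is $\bar\phi$ itself, even if $\bar\phi$ is finite only for a bounded range of fields.

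We end with some comments on the proofs. Since there is no coercivity, the only a priori control on the potential is the maximum principle. As in \cite{F1,F2,ZP}, we take 2-scale limits and test them against stationary divergence-free currents (see \cite{JKO} for such dual formulas). In the linear theory these currents come from an orthogonal projection, and their construction is the main step here (Proposition~\ref{dual}). We obtain them as limits of regularized currents. The energy gives no bound on these currents, so we bound them using the fact that they do not circulate. Multiplying a potential by a cut-off may produce infinite energy, so potentials are glued only by maxima and minima. This is a classical device for scalar variational problems (cf.\ \cite{CD}). Limits with several components are also known in deterministic homogenization \cite{MK}.

\medskip\noindent
{\bf Outline of the paper}. Section~\ref{model} contains the model and the results, and Section~\ref{prel} some preliminary facts. Stationary flows are studied in Section~\ref{flows} and constructed in Section~\ref{secdual}. Section~\ref{upper} gives the upper bound and Section~\ref{twoscale} describes the 2-scale limit points of the potential. The theorems are proved in Section~\ref{end} and the corollaries in Section~\ref{appl}.

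\section{Model and main results}\label{model}

Let $d\ge1$. Let $(\Omega,\mathcal F,\cP)$ be a probability space, with $\mathcal F$ countably generated, carrying a measurable action $(\tau_x)_{x\in\R^d}$ of $\R^d$. Let $\om\mapsto\hat\om\subset\R^d$ be a simple point process with $\widehat{\tau_x\om}=\hat\om-x$. To each ordered pair $x\ne y$ in $\hat\om$ we attach a function $\phi_{x,y}=\phi_{x,y}(\om,\cdot):\R\to[0,+\infty]$, jointly measurable in all its variables. It is the \emph{law} of the filament: under a potential $V$, the current from $x$ to $y$ belongs to the subdifferential $\partial\phi_{x,y}(V(y)-V(x))$. An Ohmic filament has $\phi_{x,y}(s)=c_{x,y}s^2/2$, and a missing one has $\phi_{x,y}\equiv0$. We use the convention $0\cdot\infty=0$.

\medskip\noindent{\bf Assumptions.} Throughout the paper:
\begin{itemize}
\item[(A1)] $\cP$ is stationary and ergodic for $(\tau_x)$;
\item[(A2)] the intensity $m$ of $\hat\om$ is finite and positive;
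\item[(A3)] $\phi_{x,y}$ is convex and lower semicontinuous, $\phi_{x,y}(0)=0$, and
\[
\phi_{y,x}(\om,s)=\phi_{x,y}(\om,-s),\qquad \phi_{x,y}(\om,s)=\phi_{x-a,y-a}(\tau_a\om,s).
\]
\end{itemize}

We use the geometry of \cite{F1}. Set
\[
\Lambda=(-\tfrac12,\tfrac12)^d,\quad S=\R\times(-\tfrac12,\tfrac12)^{d-1},\quad S^\pm=\{x\in S:\pm x_1\ge\tfrac12\},
\]
and let $F_\pm$ be the face $\{x_1=\pm\frac12\}$ of $\bar\Lambda$. Let $\B_\ell$ be the set of unordered pairs of distinct points of $\hat\om\cap\ell S$ with at least one point in $\ell\Lambda$. The first direction plays no special role, since the network can be rotated.

\begin{Definition}[Energy of the box]
For $t\in\R$ we set
\[
W_\ell(t)=\inf_V\sum_{\{x,y\}\in\B_\ell}\phi_{x,y}\big(V(y)-V(x)\big),
\]
where $V:\hat\om\cap\ell S\to\R$ equals $0$ on $\ell S^-$ and $t$ on $\ell S^+$. The energy density at field $v$ is $w_\ell(v)=\ell^{-d}W_\ell(v\ell)$.
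\end{Definition}

The function $W_\ell$ is convex, and $\partial W_\ell$ is the current--voltage characteristic of the box. Indeed, suppose that summable currents $i_{x,y}=-i_{y,x}\in\partial\phi_{x,y}(V(y)-V(x))$ satisfy Kirchhoff's law in $\ell\Lambda$. Adding up the subgradient inequalities shows that the total current entering $\ell S^+$ belongs to $\partial W_\ell(t)$. In the Ohmic case $W_\ell(t)=\sigma_\ell t^2/2$.

Let $\cP_0$ be the Palm distribution, carried by $\Omega_0=\{\om:0\in\hat\om\}$, with expectation $\E_0$. We define a $\sigma$-finite measure $\nu$ on pairs $(\om,z)$ by
\[
\int g\,d\nu=\frac m2\,\E_0\Big[\sum_{z\in\hat\om\setminus\{0\}}g(\om,z)\Big].
\]
A \emph{form} is a measurable function with $g(\tau_z\om,-z)=-g(\om,z)$. An example is the gradient $\nabla f(\om,z)=f(\tau_z\om)-f(\om)$. We write $\phi(g)$ for the function $\phi_{0,z}(\om,g(\om,z))$. For a measurable $A\subset\Omega_0$, let $\phi^A_{x,y}=\one(\tau_x\om\in A,\ \tau_y\om\in A)\,\phi_{x,y}$ be the laws of the subnetwork induced by $A$. We set
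\[
\Phi(g)=\int\phi(g)\,d\nu,\qquad \Phi_A(g)=\int\phi^A(g)\,d\nu .
\]

\begin{Definition}[Effective law]
A measurable $f:\Omega_0\to\R$ is \emph{sublinear} if, $\cP$-a.s., $f(\tau_x\om)/|x|\to0$ as $|x|\to\infty$ in $\hat\om$. A \emph{plane} of slope $a\in\R^d$ is a form $h=a\cdot z+\nabla f$ with $f$ sublinear. We set
\begin{equation}\label{cell}
\bar\phi(a)=\inf_h\Phi(h),\qquad \bar\phi_A(a)=\inf_h\Phi_A(h),
\end{equation}
where $h$ varies among the planes of slope $a$. We denote by $\cD$ the interior of $\{\bar\phi<\infty\}$.
\end{Definition}

These functions are convex, vanish at $0$, and satisfy $0\le\bar\phi_A\le\bar\phi$.

\begin{Definition}[Irreducibility]
A pair $(\om,z)$ is \emph{conducting} if $\phi_{0,z}(\om,s)>0$ for some $s>0$. A bounded measurable $r:\Omega_0\to\R$ is \emph{monotone} if $\nabla r\le0$ at $\nu$-a.e.\ conducting pair. The network is \emph{irreducible} if every monotone function is $\cP_0$-a.s.\ constant.
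\end{Definition}

By ergodicity, the network is irreducible whenever the filaments that conduct in both directions form a connected graph on $\hat\om$.

\begin{Definition}[Effective problem]\label{profile}
A \emph{profile} with voltage $v$ consists of a finite measurable partition $A_1,\dots,A_N$ of $\Omega_0$ and of pairwise distinct, continuous, piecewise affine functions $u_1,\dots,u_N$ on $\bar\Lambda$ such that
\begin{itemize}
\item[(i)] $u_\alpha=0$ on $F_-$ and $u_\alpha=v$ on $F_+$ for every $\alpha$;
\item[(ii)] $\sum_\alpha u_\alpha(x)\one_{A_\alpha}$ is monotone for every $x\in\bar\Lambda$.
\end{itemize}
Its energy is $\cE=\sum_\alpha\int_\Lambda\bar\phi_{A_\alpha}(\nabla u_\alpha)\,dx$. We denote by $\bar W(v)$ the infimum of $\cE$ over the profiles with voltage $v$.
\end{Definition}

A subset of $\Omega$ is called \emph{typical} if it is measurable, translation invariant and has $\cP$-probability one.

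\begin{TheoremA}\label{T1}
Suppose that $\bar\phi(a)<\infty$ for all $a\in\R^d$. Then $\bar W$ is finite and convex and, for all $\om$ in a typical set,
\begin{equation}\label{main}
\lim_{\ell\to\infty}\ell^{-d}W_\ell(v\ell)=\bar W(v)\qquad\text{locally uniformly in }v\in\R .
\end{equation}
If $I_\ell\in\partial W_\ell(v\ell)$, then the distance from $\ell^{1-d}I_\ell$ to $\partial\bar W(v)$ tends to zero. If the network is irreducible, then
\begin{equation}\label{single}
\bar W(v)=\inf\Big\{\int_\Lambda\bar\phi(\nabla u)\,dx:\ u\in{\rm Lip}(\bar\Lambda),\ u_{|F_-}=0,\ u_{|F_+}=v\Big\}.
\end{equation}
\end{TheoremA}

We say that $e_1$ is a \emph{principal direction at field $v$} if $\bar\phi(ve_1)\le\bar\phi(a)$ for all $a$ with $a_1=v$. By convexity, this holds if the distribution of the network is invariant under $(x_1,x')\mapsto(x_1,-x')$.

\begin{TheoremA}\label{T2}
Suppose that $0\in\cD$ and that the network is irreducible. For all $\om$ in a typical set the following holds. If $ve_1\in\cD$ and $e_1$ is a principal direction at field $v$, then
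\[
\lim_{\ell\to\infty}\ell^{-d}W_\ell(v\ell)=\bar\phi(ve_1).
\]
\end{TheoremA}

Consider Ohmic filaments with $\E_0[\sum_zc_{0,z}|z|^2]<\infty$. By Lemma~\ref{sub} below, $\bar\phi(a)=\frac m2\,a\cdot Da$ with $D$ as in \cite{F1}. Eigenvectors of $D$ are principal directions, so Theorem~\ref{T2} contains \eqref{ohm}. We give three nonlinear applications.

\begin{Corollary}[Non-Ohmic hopping]\label{C1}
Let $\hat\om$ be a homogeneous Poisson process with i.i.d.\ energy marks. Let $\phi_{x,y}(s)=c_{x,y}(\cosh s-1)$, with $c_{x,y}$ given by \eqref{MA}. Then a.s.:
\begin{itemize}
\item[(i)] if $|v|<2/\gamma$, then $w_\ell(v)\to\bar\phi(ve_1)<\infty$;
\item[(ii)] if $|v|>2/\gamma$, then $\liminf_\ell\ell^{-1}\log w_\ell(v)>0$.
\end{itemize}
Moreover $\bar\phi(ve_1)=\frac12mD_{1,1}v^2+o(v^2)$ as $v\to0$.
\end{Corollary}

\begin{Corollary}[Independent filaments]\label{C2}
Let the network be $\Z^d$, arbitrarily rotated, with i.i.d.\ laws $\phi_e$ on its positively oriented nearest-neighbour edges. Suppose that $\phi_e(s)\le K_e(1+|s|^p)$ for some $p\geq 1$ and i.i.d.\ $K_e\in[0,\infty]$. Suppose also that $\cP(K_e=\infty)$ is smaller than the bond percolation threshold. Then \eqref{main} holds a.s.
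\end{Corollary}

No moment or positivity condition is required here. Diluted power-law networks and networks of oriented or randomly oriented diodes are included.

\begin{Corollary}[Maximal flow]\label{C3}
Let $t_{x,y}\in[0,\infty]$ be covariant capacities, not necessarily symmetric. Suppose that $\E_0[\sum_zt_{0,z}|z|]<\infty$, or that the laws $\phi_{x,y}(s)=t_{x,y}s_++t_{y,x}s_-$ are as in Corollary~\ref{C2}. Then the maximal flow from $\ell S^-$ to $\ell S^+$ through $\B_\ell$, divided by $\ell^{d-1}$, converges a.s.\ to the constant $\bar W(1)$ associated to these laws.
\end{Corollary}

\subsection{Comments on the assumptions}
The hypothesis of Theorem~\ref{T1} holds in particular if $\E_0[\sum_z\phi_{0,z}(a\cdot z)]<\infty$ for all $a$.

\smallskip
\emph{Finiteness of $\bar\phi$ cannot be replaced by finiteness near the origin.} Let $L_k=2^k$, and let $\Pi_k$, $k\ge1$, be independent Poisson processes of intensity $1/(kL_k^d)$. For each $x\in\Pi_k$ put nodes at $x$ and $x\pm L_ke_1$, and join $x$ to the other two by filaments with law $L_k^d(|s|-L_k)_+$. Then $\bar\phi(a)=0$ for $|a_1|\le1$. A triple contributes to $W_\ell$ only if $x\in\ell\Lambda$ and $2L_k\ge\ell$. Hence $\cP(w_\ell(v)\ne0)\to0$, and $\liminf_\ell w_\ell(v)=0$ a.s.

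Now take $v>1$, $\lambda\in(2/v,2)$ and $\ell_k=\lambda L_k$. The events that $\Pi_k$ has a point $x\in\ell_k\Lambda$ with $|x_1|\le(1-\lambda/2)L_k$ are independent and have probability of order $1/k$. On the $k$-th event a triple joins the two electrodes, and $W_{\ell_k}(v\ell_k)\ge(v\lambda-2)L_k^{d+1}$. Hence $\limsup_\ell w_\ell(v)=\infty$ a.s.

\smallskip
\emph{Several potentials are needed in general.} Take $d=2$ and $U$ uniform in $[0,1)^2$. On $\Z^2+U$ join $x$ to $x+(1,2)$, and on $\Z^2+U+(\frac12,\frac12)$ join $x$ to $x+(1,-2)$, by unit resistors. Then $\bar\phi(a)=a_1^2+4a_2^2$. However, no path joins the electrodes, so $W_\ell\equiv0$ and \eqref{single} fails.

\smallskip
When $\cD\ne\R^d$ we obtain convergence only in the situation of Theorem~\ref{T2}. Non-monotone laws are not covered.

\section{Preliminary facts}\label{prel}

\begin{Warning}
In Sections~\ref{prel}--\ref{end} we assume $0\in\cD$ and write $\e=1/\ell$. We consider fields $v>0$. The case $v=0$ is trivial, and the case $v<0$ follows on replacing $\phi_{x,y}(s)$ by $\phi_{x,y}(-s)$.
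\end{Warning}

Given a function $g(\om,z)$, we write $g_{x,y}=g(\tau_x\om,y-x)$. For $V:\hat\om\to\R$ we write $\nabla V_{x,y}=V(y)-V(x)$. We use the following standard facts (see \cite{DV}, \cite[Section~4]{F1} and \cite[Prop.~3.1]{F3}).

The involution $\iota(\om,z)=(\tau_z\om,-z)$ preserves $\nu$. A typical set has $\cP_0$-probability one. A property valid $\cP_0$-a.s.\ (respectively $\nu$-a.e.) holds at all nodes (respectively all pairs of nodes) for $\om$ in a typical set. For each $g\in L^1(\cP_0)$ there is a typical set on which
\begin{equation}\label{erg}
\lim_{\ell\to\infty}\e^d\sum_{x\in\hat\om}\chi(\e x)\,g(\tau_x\om)=m\,\E_0[g]\int\chi\,dx\qquad\forall\chi\in C_c(\R^d).
\end{equation}
In particular, for $k\in L^1(\nu)$,
\begin{equation}\label{erg2}
\lim_{\ell\to\infty}\frac{\e^d}2\sum_{x}\chi(\e x)\sum_{y\ne x}k_{x,y}=\int k\,d\nu\int\chi\,dx .
\end{equation}
By approximation, $\chi$ may be the indicator function of a bounded set with negligible boundary. By truncation, \eqref{erg2} also holds for non-integrable $k\ge0$, provided $\chi\ge0$ and $\int\chi\,dx>0$.

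\begin{Lemma}\label{sub}
Every $f\in L^d(\cP_0)$ is sublinear. If $\Phi(a\cdot z)<\infty$, the infimum defining $\bar\phi(a)$ can be restricted to bounded $f$.
\end{Lemma}
\begin{proof}
By Campbell's formula, the mean number of nodes $x$ with $|f(\tau_x\om)|>\delta|x|$ is $m\int\cP_0(|f|>\delta|x|)\,dx<\infty$. This gives the first claim. Let $f_n=(f\wedge n)\vee(-n)$. Then $\nabla f_n$ lies between $0$ and $\nabla f$, and at each pair it equals $\nabla f$ for large $n$. Hence $\phi(a\cdot z+\nabla f_n)\le\phi(a\cdot z)+\phi(a\cdot z+\nabla f)$, and dominated convergence gives the second claim.
\end{proof}

\begin{Lemma}\label{maxmin}
If $V$ is obtained from functions $H_1,\dots,H_n$ on $\hat\om$ and from constants by taking maxima and minima, then
\[
\phi_{x,y}(\nabla V_{x,y})\le\sum_k\phi_{x,y}\big(H_k(y)-H_k(x)\big).
\]
\end{Lemma}
\begin{proof}
By induction, $\nabla V_{x,y}$ lies between the smallest and the largest of the numbers $0$ and $H_k(y)-H_k(x)$. A convex function on an interval is maximal at an endpoint.
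\end{proof}

Since $0\in\cD$, we can fix $c>0$ and planes $h_i^\pm=\pm cz_i+\nabla f_i^\pm$, $1\le i\le d$, with $\Phi(h_i^\pm)<\infty$. We set
\[
\Theta=\sum_{i,\pm}\phi(h_i^\pm)\in L^1(\nu),\qquad F=c^{-1}(f_1^+,\dots,f_d^+),\qquad \xi=z+\nabla F .
\]
Thus $\xi_{x,y}=X(y)-X(x)$, where $X(x)=x+F(\tau_x\om)$. For $R>0$ we define the function
\[
\pi_R(x)=\Big(R+\min_{i,\pm}\big\{\pm cx_i+f_i^\pm(\tau_x\om)\big\}\Big)_+,\qquad x\in\hat\om .
\]
By sublinearity it has finite support, which is contained in $\{|x|_\infty\le2R/c\}$ for large $R$.

Let $\phi^*_{x,y}(t)=\sup_s\{st-\phi_{x,y}(s)\}$ be the convex conjugate. It is nonnegative and vanishes at $0$. Young's inequality and Lemma~\ref{maxmin} give
\begin{equation}\label{tent}
t\,\big(\pi_R(y)-\pi_R(x)\big)\le\phi^*_{x,y}(t)+\Theta_{x,y}\qquad\forall t\in\R .
\end{equation}

Finally, let $b$ be a form with $\sum_y|b_{x,y}|<\infty$ for all $x$. For every finitely supported $\pi:\hat\om\to\R$,
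\begin{equation}\label{parts}
\sum_{\{x,y\}}b_{x,y}\nabla\pi_{x,y}=-\sum_x\pi(x)\sum_yb_{x,y}.
\end{equation}

\section{Stationary flows}\label{flows}

\begin{Definition}
A \emph{flow} is a form $b$ such that $\Phi^*(b):=\int\phi^*(b)\,d\nu<\infty$ and, $\cP_0$-a.s., $\sum_z|b(\om,z)|<\infty$ and $\sum_zb(\om,z)=0$.
\end{Definition}

We do not require $b$ or $|z|\,b$ to be $\nu$-integrable. The next lemma takes the place of such a condition.

\begin{Lemma}\label{integr}
Every flow satisfies $\int|b|\,|\xi|\,d\nu<\infty$.
\end{Lemma}
\begin{proof}
By \eqref{parts}, \eqref{tent} and \eqref{erg2}, a.s.\ for large $R$,
\begin{align*}
\sum_{\{x,y\}}|b\nabla\pi_R|_{x,y}&=2\sum_{\{x,y\}}\big((b\nabla\pi_R)_{x,y}\big)_+\\
&\le2\sum_{|x|_\infty\le2R/c}\ \sum_y\big(\phi^*(b)+\Theta\big)_{x,y}\le CR^d .
\end{align*}
Let $B$ be the ball with centre $-e_i/(2c)$ and radius $1/(8c)$, and fix $n$. For large $R$, sublinearity gives $\nabla\pi_R=h_i^+$ on all pairs with $x\in RB$ and $|y-x|\le n$. Hence \eqref{erg2} yields $|B|\int_{|z|\le n}|b\,h_i^+|\,d\nu\le C$. Let $n\to\infty$ and recall that $c\,\xi_i=h_i^+$.
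\end{proof}

The \emph{current density} of a flow $b$ is
\[
j_b(\om)=\frac m2\sum_zb(\om,z)\,\xi(\om,z)\in L^1(\cP_0;\R^d).
\]
Given $\chi\in C_c^\infty(\R^d)$, we write $\chi_x=\chi(\e X(x))$ and $\chi_{x,y}=(\chi_x+\chi_y)/2$. Let $K$ be a compact neighbourhood of the support of $\chi$. For large $\ell$, $\e X(x)\in{\rm supp}\,\chi$ implies $\e x\in K$. Moreover $\e X(x)-\e x\to0$ uniformly for $\e x\in K$. Hence $\chi_x$ may replace $\chi(\e x)$ in \eqref{erg} and \eqref{erg2}.

\begin{Lemma}\label{sbp}
Let $b$ be a flow. On a typical set the following holds. For every compact $K$,
\begin{equation}\label{long}
\lim_{\ell\to\infty}\e^d\sum_{x\in\ell K}\sum_y|b_{x,y}|\,|\xi_{x,y}|\big(1\wedge\e|\xi_{x,y}|\big)=0 .
\end{equation}
For every $\chi\in C_c^\infty(\R^d)$ and every uniformly bounded family $U_\ell:\hat\om\to\R$,
\begin{multline}\label{sbpeq}
\e^{d-1}\sum_{\{x,y\}}\chi_{x,y}\,b_{x,y}\big(U_\ell(y)-U_\ell(x)\big)\\
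=-\frac{\e^d}m\sum_xU_\ell(x)\,\nabla\chi(\e x)\cdot j_b(\tau_x\om)+o(1).
\end{multline}
\end{Lemma}
\begin{proof}
For $\ell\ge n$ we have $1\wedge\e|\xi|\le1\wedge(|\xi|/n)$. Apply \eqref{erg2} and let $n\to\infty$, using Lemma~\ref{integr}. This proves \eqref{long}.

The sum in the l.h.s.\ of \eqref{sbpeq} converges absolutely. Since $b$ is antisymmetric and $\sum_yb_{x,y}=0$, the l.h.s.\ equals
\[
-\frac{\e^{d-1}}2\sum_xU_\ell(x)\sum_yb_{x,y}(\chi_y-\chi_x).
\]
For large $\ell$, with $K$ a compact neighbourhood of ${\rm supp}\,\chi$, Taylor's formula gives
\begin{multline*}
\big|\e^{-1}(\chi_y-\chi_x)-\nabla\chi(\e X(x))\cdot\xi_{x,y}\big|\\
\le C|\xi_{x,y}|\big(1\wedge\e|\xi_{x,y}|\big)\big(\one_K(\e x)+\one_K(\e y)\big).
\end{multline*}
The resulting error vanishes by \eqref{long} and symmetry. By \eqref{erg} applied to $|j_b|$, we can then replace $\nabla\chi(\e X(x))$ by $\nabla\chi(\e x)$.
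\end{proof}

\begin{Lemma}\label{orth}
Let $b$ be a flow.
\begin{itemize}
\item[(i)] If $f:\Omega_0\to\R$ is measurable and $(b\nabla f)_+\in L^1(\nu)$, then $b\nabla f$ is integrable and $\int b\nabla f\,d\nu=0$.
\item[(ii)] If $r$ is monotone, then $b\nabla r=0$ $\nu$-a.e.
\item[(iii)] Let $h$ be a plane of slope $a$ with $\Phi(h)<\infty$. Let $r\ge0$ be a bounded measurable function on $\Omega_0$ with $b\nabla r=0$ $\nu$-a.e. Then
\[
a\cdot\E_0[r\,j_b]=\int r\,b\,h\,d\nu\le\int r\,\big(\phi^*(b)+\phi(h)\big)\,d\nu .
\]
\end{itemize}
\end{Lemma}
\begin{proof}
(i) Suppose first that $f$ is bounded. Apply \eqref{sbpeq} with $U_\ell(x)=f(\tau_x\om)$ and a nonzero $\chi\ge0$, and multiply by $\e$. We get $\e^d\sum_x\chi_x\sum_y(b\nabla f)_{x,y}\to0$. By \eqref{erg2}, the positive and negative parts of $b\nabla f$ have the same integral. In general, apply this to $(f\wedge n)\vee(-n)$ and use monotone convergence for each of the two parts.

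(ii) If $b(\om,z)>0$ and $\phi^*(b)(\om,z)<\infty$, then $(\om,z)$ is conducting. Using also the reversed pair, we get $b\nabla r\le0$ a.e. Now apply (i).

(iii) We may assume $r\le1$. Then $rb$ is a flow, with current density $rj_b$. Write $h=a\cdot\xi+\nabla f$ for a suitable $f$. By Young's inequality and Lemma~\ref{integr}, $(rb\nabla f)_+$ is integrable. The identity follows from (i) applied to $rb$, and the inequality is Young's.
\end{proof}

\section{Dual formula for the effective law}\label{secdual}

We will use the following form of Koml\'os' theorem \cite[Lemma~A1.1]{DS}. Given nonnegative finite measurable functions $g_k$ on a probability space, there are convex combinations $\tilde g_k$ of $g_k,g_{k+1},\dots$ that converge a.e.\ in $[0,\infty]$. By passing to an equivalent measure, the same holds on a $\sigma$-finite space.

\begin{Proposition}\label{dual}
Let $a\in\cD$ and let $A\subset\Omega_0$ be measurable. There is a flow $b$, vanishing unless $\om\in A$ and $\tau_z\om\in A$, such that
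\[
a\cdot\E_0[j_b]-\Phi^*(b)\ge\bar\phi_A(a).
\]
In particular, by Lemma~\ref{orth}--(iii),
\begin{equation}\label{thomson}
\bar\phi(a)=\max_{b\ {\rm flow}}\big\{a\cdot\E_0[j_b]-\Phi^*(b)\big\}\qquad\forall a\in\cD .
\end{equation}
\end{Proposition}

\begin{proof}
Choose $\theta\in(0,1)$ and a plane $h'$ of slope $a/(1-\theta)$ with $\Phi(h')<\infty$. Then $h=(1-\theta)h'$ has slope $a$ and $\Phi(h)<\infty$.

\smallskip\noindent\emph{Step 1: regularized currents.}
Fix a measurable $\kappa(\om,z)>0$ with $\kappa\circ\iota=\kappa$ and $\sum_z\kappa\,(1+|h|)\le1$. For instance, give the weight $2^{-n}/(1+|h|)$ to the $n$-th point in a measurable enumeration of $\hat\om\setminus\{0\}$, and take the minimum of this function and its composition with $\iota$. At each pair $(\om,z)$ define
\[
\psi_n(s)=\max_{|t|\le n\kappa}\big\{st-(\phi^A)^*(t)-t^2/n\big\}.
\]
The maximizer is unique, so $\psi_n$ is convex and $C^1$, and $\psi_n'(s)$ is this maximizer. Moreover $0\le\psi_n\uparrow\phi^A$, because $\phi^A$ is convex and lower semicontinuous. Outside the subnetwork induced by $A$ we have $\psi_n\equiv0$. At every pair,
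\begin{equation}\label{leg}
st\ge\psi_n(s)+\phi^*(t)+t^2/n\qquad\text{if }t=\psi_n'(s).
\end{equation}

Let $p=d+1$. For $k\ge1$ consider
\[
J_{n,k}(f)=\int\psi_n(h+\nabla f)\,d\nu+\frac1k\,\E_0\big[|f|^p\big],\qquad f\in L^p(\cP_0).
\]
The first term is convex and, by the choice of $\kappa$, Lipschitz on $L^1(\cP_0)$. Hence $J_{n,k}$ has a minimizer, and $\min J_{n,k}\le\Phi(h)$.

Fix $k$, and let $f$ be a weak limit point in $L^p$ of the minimizers as $n\to\infty$. By weak lower semicontinuity, $\int\psi_{n'}(h+\nabla f)\,d\nu\le\lim_n\min J_{n,k}$ for every $n'$. By Lemma~\ref{sub}, $h+\nabla f$ is a plane of slope $a$. Letting $n'\to\infty$ we get $\lim_n\min J_{n,k}\ge\bar\phi_A(a)$. We fix $n=n(k)$ with $\min J_{n,k}\ge\bar\phi_A(a)-1/k$, call $f_k$ the minimizer, and set
\[
b_k=\psi_n'(h+\nabla f_k),\qquad D_k(\om)=\sum_zb_k(\om,z).
\]
The function $b_k$ is a form with $|b_k|\le n\kappa$. The Euler--Lagrange equation reads $mD_k=\frac pk|f_k|^{p-2}f_k$. Since $\E_0[|f_k|^p]\le k\Phi(h)$, it gives
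\begin{equation}\label{divsmall}
\E_0\big[|D_k|\big]\le Ck^{-1/p}.
\end{equation}
It also gives $\int b_k\nabla f_k\,d\nu=-\frac pk\E_0[|f_k|^p]$. Integrating \eqref{leg}, we obtain $\Phi^*(b_k)<\infty$ and
\begin{equation}\label{value}
\int b_kh\,d\nu-\Phi^*(b_k)\ge\min J_{n,k}\ge\bar\phi_A(a)-1/k .
\end{equation}
Since $\min J_{n,k}\ge0$ and $b_kh\le(1-\theta)(\phi^*(b_k)+\phi(h'))$, it follows that
\begin{equation}\label{costbd}
\Phi^*(b_k)\le\Phi(h')/\theta .
\end{equation}
In particular the functions
\[
q_k(\om)=|D_k(\om)|+\sum_z\big(\phi^*(b_k)+\Theta\big)(\om,z)
\]
are bounded in $L^1(\cP_0)$.

\smallskip\noindent\emph{Step 2: local bounds.}
The bound \eqref{costbd} alone does not control $b_k$, since $\phi^*$ may vanish. We claim that for $\cP_0$-a.a.\ $\om$ there are finite constants $C(\om)$, $L(\om)$ and a finite set $K(\om)\subset\hat\om$, all independent of $k$, such that
\begin{align}
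\sum_z|b_k(\om,z)|&\le C(\om)\sum_{x\in K(\om)}q_k(\tau_x\om),\label{loc1}\\
\sum_{|z|>L}|b_k(\om,z)|&\le C(\om)\,q_k(\om)/L\qquad\forall L\ge L(\om).\label{loc2}
\end{align}

For large $|z|$, sublinearity shows that one of the numbers $h_i^\pm(\om,z)$ is at least $c|z|_\infty/2$ and another is at most $-c|z|_\infty/2$. Young's inequality then gives $c|z|_\infty|b_k|/2\le\phi^*(b_k)+\Theta$, which proves \eqref{loc2}.

To prove \eqref{loc1}, choose $R=R(\om)$ such that $\pi:=\pi_R$ has $\pi(0)\ge1$, and let $K(\om)$ be the support of $\pi$. We drop the index $k$ and set $Q=\sum_x\pi(x)|D(\tau_x\om)|$. By \eqref{parts} and \eqref{tent},
\begin{equation}\label{negpart}
\begin{split}
\sum_{\{x,y\}}\big((b\nabla\pi)_{x,y}\big)_-&\le\sum_{\{x,y\}}\big((b\nabla\pi)_{x,y}\big)_++Q\\
&\le\sum_{x\in K(\om)}q(\tau_x\om)+Q .
\end{split}
\end{equation}
The numbers $(h+\nabla f_k)_{x,y}$ are the increments of a function $H$ on $\hat\om$. By \eqref{leg}, $b_{x,y}>0$ implies $H(y)>H(x)$. Let $Z=\{x:H(x)\ge H(0)\}$. Then $b_{x,y}\ge0$ whenever $x\notin Z$ and $y\in Z$, and every $x$ with $b_{x,0}>0$ lies outside $Z$. Applying \eqref{parts} to $\pi\one_Z$ we get
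\[
\sum_x(b_{x,0})_+\le\sum_{x\notin Z,\ y\in Z}b_{x,y}\,\pi(y)\le Q+\sum_{\{x,y\}\subset Z}\big((b\nabla\pi)_{x,y}\big)_- .
\]
Since $\sum_z|b_{0,z}|=2\sum_x(b_{x,0})_++D(\om)$, this and \eqref{negpart} give \eqref{loc1}.

\smallskip\noindent\emph{Step 3: passage to the limit.}
Apply Koml\'os' theorem to the pair $((b_k)_+,q_k)$, seen as one function on the disjoint union of the two measure spaces. We denote by a tilde the convex combinations with the resulting weights.

By Fatou's lemma, $\tilde q_k$ has a finite limit a.s. By \eqref{loc1}, the combinations of the $(b_k)_+$ have a finite limit $\nu$-a.e. As $b_k=(b_k)_+-(b_k)_+\circ\iota$, the forms $\tilde b_k$ converge a.e.\ to a form $b$. It vanishes outside the subnetwork induced by $A$.

The bound \eqref{loc2} passes to $\tilde b_k$ and $\tilde q_k$. Since $\hat\om$ is locally finite, we conclude that a.s.\ $\sum_z|b|<\infty$ and $\sum_zb=\lim_k\tilde D_k$. This limit is zero by \eqref{divsmall}. By \eqref{costbd}, convexity, lower semicontinuity and Fatou's lemma, $\Phi^*(b)<\infty$. Hence $b$ is a flow.

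The function $t\mapsto\phi^*(t)+\phi(h)-th$ is nonnegative, convex and lower semicontinuous. So \eqref{value} and Fatou's lemma give
\[
\int\big(\phi^*(b)+\phi(h)-bh\big)\,d\nu\le\Phi(h)-\bar\phi_A(a).
\]
By Lemma~\ref{orth}--(iii), $\int bh\,d\nu=a\cdot\E_0[j_b]$. The claim follows.
\end{proof}

\section{The upper bound}\label{upper}

We use the following result of \cite{O}. A continuous piecewise affine function on a closed convex domain, with distinct affine pieces $l_1,\dots,l_n$, can be written as $\max_{I\in\mathcal I}\min_{k\in I}l_k$ for some family $\mathcal I$ of subsets of $\{1,\dots,n\}$.

\begin{Proposition}\label{UB}
Consider a profile with voltage $v'>0$ and energy $\cE$. Suppose that $\bar\phi$ is finite at $v'e_1$ and at all the slopes of the functions $u_\alpha$. Then, on a typical set, $\limsup_\ell w_\ell(v)\le\cE$ for all $v\in(0,v')$.
\end{Proposition}

\begin{proof}
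We say that a node $x$ has type $\alpha$ if $\tau_x\om\in A_\alpha$. Label the types so that $\int_\Lambda u_\alpha\,dx$ is nondecreasing in $\alpha$. The $u_\alpha$ are distinct and continuous. Hence Definition~\ref{profile}--(ii) implies that, on a typical set, a conducting pair leading from type $\alpha$ to a type $\beta\ne\alpha$ can exist only if
\begin{equation}\label{order}
u_\beta\le u_\alpha\qquad\text{and}\qquad\beta<\alpha .
\end{equation}

\smallskip\noindent\emph{Step 1: the test potential.}
Extend $u_\alpha$ to $\bar S$ by the value $v'(x_1+\frac12)$ for $|x_1|\ge\frac12$, and write $u_\alpha=\max_I\min_{k\in I}l_{\alpha,k}$ on $\bar S$. Let $a_{\alpha,k}$ be the slope of $l_{\alpha,k}$. Fix a rational $\rho>0$. Choose two planes of slope $a_{\alpha,k}$,
\[
h_{\alpha,k}=a_{\alpha,k}\cdot z+\nabla f_{\alpha,k},\qquad h'_{\alpha,k}=a_{\alpha,k}\cdot z+\nabla f'_{\alpha,k},
\]
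such that $\Phi_{A_\alpha}(h_{\alpha,k})\le\bar\phi_{A_\alpha}(a_{\alpha,k})+\rho$ and $\Phi(h'_{\alpha,k})<\infty$. Then
\[
Y=\sum_{\alpha,k}\big(\phi^{A_\alpha}(h_{\alpha,k})+\phi(h'_{\alpha,k})\big)\in L^1(\nu).
\]
The typical set will depend only on these choices.

Let $\eta=(v'-v)/(2N+2)$ and $s_\alpha=2\alpha\eta-(v'-v)$. For $x\in\hat\om\cap\ell S$ set
\begin{align*}
P_\alpha(x)&=s_\alpha+\max_I\min_{k\in I}\big\{l_{\alpha,k}(\e x)+\e f_{\alpha,k}(\tau_x\om)\big\},\\
P'_\alpha(x)&=s_\alpha-\eta+\max_I\min_{k\in I}\big\{l_{\alpha,k}(\e x)+\e f'_{\alpha,k}(\tau_x\om)\big\}.
\end{align*}
By sublinearity, the two max--min terms differ from $u_\alpha(\e x)$ by $o(1)(1+|\e x|)$, uniformly in $x$. Hence, for large $\ell$, both $P_\alpha$ and $P_\alpha'$ are at most $0$ on $\ell S^-$ and at least $v$ on $\ell S^+$. Let $T(s)=(s\vee0)\wedge v$, and define
\[
V(x)=\ell\,T(P_\alpha(x))\qquad\text{if $x$ has type }\alpha .
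\]
For large $\ell$, the function $V$ is admissible for $W_\ell(v\ell)$.

\smallskip\noindent\emph{Step 2: domination.}
If $x$ and $y$ have the same type, Lemma~\ref{maxmin} gives $\phi_{x,y}(\nabla V_{x,y})\le Y_{x,y}$.

Suppose now that $\{x,y\}\in\B_\ell$ has positive energy, and that $x,y$ have types $\alpha\ne\beta$. We may assume $V(y)>V(x)$. Then the pair is conducting and \eqref{order} holds. For large $\ell$ we thus have $T(P_\beta)\le T(P'_\alpha)\le T(P_\alpha)$ on $\hat\om\cap\ell S$, and so
\[
0<\nabla V_{x,y}\le\ell\,T(P_\alpha'(y))-\ell\,T(P'_\alpha(x)).
\]
By Lemma~\ref{maxmin}, $\phi_{x,y}(\nabla V_{x,y})\le Y_{x,y}$ in this case too. Moreover, for fixed $n$ and large $\ell$, such a pair has length greater than $n$. Indeed $|y-x|\le n$ would give $P_\beta(y)\le P_\alpha(x)-2\eta+o(1)$, and hence $V(y)\le V(x)$.

\smallskip\noindent\emph{Step 3: the energy.}
By \eqref{erg2}, the pairs of length greater than $n$ contribute at most $2\int_{|z|>n}Y\,d\nu+o(1)$ to the energy density of $V$.

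Let $Z_\delta$ be the $\delta$-neighbourhood of the union of $\partial\Lambda$ and of the sets $\{l_{\alpha,k}=l_{\alpha,k'}\}\cap\Lambda$, $k\ne k'$. The pairs with an endpoint in $\ell Z_\delta$ contribute at most $C\delta+o(1)$, with $C$ independent of $n$ and $\delta$.

Consider any remaining pair of positive energy. Its endpoints have the same type $\alpha$ and lie in $\ell(\Lambda\setminus Z_\delta)$. For large $\ell$, the terms $\e f_{\alpha,k}$ do not change the order of the values $l_{\alpha,k}$ there, and this order is the same at both endpoints. Hence $\nabla V_{x,y}$ lies between $0$ and $(h_{\alpha,k})_{x,y}$, where $k$ is such that $u_\alpha=l_{\alpha,k}$ near $\e x$. By \eqref{erg2}, these pairs contribute at most
\[
\sum_{\alpha,k}\big|\{u_\alpha=l_{\alpha,k}\}\cap\Lambda\big|\ \Phi_{A_\alpha}(h_{\alpha,k})+o(1)\le\cE+N\rho+o(1).
\]
Let $\ell\to\infty$, then $n\to\infty$ and $\delta\downarrow0$, and finally $\rho\downarrow0$.
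\end{proof}

\section{2-scale limit points of the potential}\label{twoscale}

\subsection{Typical environments}
Since $\mathcal F$ is countably generated, $L^1(\cP_0)$ and $L^1(\nu)$ are separable. We fix three countable families.
\begin{itemize}
\item A family $\mathcal W$ of flows such that $\{(j_b,\Phi^*(b)):b\in\mathcal W\}$ is dense, for the topology of $L^1(\cP_0;\R^d)\times\R$, in the set of all pairs $(j_b,\Phi^*(b))$ with $b$ a flow.
\item A family $\mathcal H=\bigcup_n\mathcal H_n$. Here $\mathcal H_n$ is an $L^1(\nu)$-dense subset of the integrable functions with values in $[0,1]$ that vanish outside
\[
\Gamma_n=\{(\om,z):|z|\le n,\ \phi_{0,z}(\om,n)\ge1\}.
\]
By convexity, $\bigcup_n\Gamma_n$ is the set of conducting pairs.
\item A family $\mathcal G\subset L^1(\cP_0)$. It consists of the rational-valued simple functions over a countable algebra $\mathcal A$ generating the $\sigma$-algebra of $\Omega_0$, of the components of $j_b$ for $b\in\mathcal W$, and of the functions $\sum_zg$ and $\sum_zg\circ\iota$ for $g\in\mathcal H$.
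\end{itemize}
We denote by $\Omega_{\rm typ}$ a typical set on which the following hold: $F$ is sublinear; Lemma~\ref{sbp} applies to every $b\in\mathcal W$; and \eqref{erg} is valid for $\sum_z\phi^*(b)$ with $b\in\mathcal W$, and for $g$ and $|g-g'|$ with $g,g'\in\mathcal G$.

\subsection{Limit points}

\begin{Proposition}\label{limitpoint}
Let $\tilde\om\in\Omega_{\rm typ}$ and $v>0$, and suppose that $w:=\liminf_\ell w_\ell(v)$ is finite at $\tilde\om$. Then there are a measurable $u:S\times\Omega_0\to[0,v]$ and a measure $\mu$ on $\R^d$, of mass at most $w$, with the following properties:
\begin{itemize}
\item[(i)] $u=0$ on $S^-\times\Omega_0$ and $u=v$ on $S^+\times\Omega_0$;
\item[(ii)] $u(x,\cdot)$ is monotone for a.e.\ $x$;
\item[(iii)] for every flow $b$ and every nonnegative $\chi\in C_c^\infty(S)$,
\begin{equation}\label{LB}
\int\chi\,d\mu\ge-\int\nabla\chi(x)\cdot\E_0\big[u(x,\cdot)\,j_b\big]\,dx-\Phi^*(b)\int\chi\,dx .
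\end{equation}
\end{itemize}
\end{Proposition}

\begin{proof}
We work along a sequence on which $w_\ell(v)\to w$, and pass to subsequences without mention. By Lemma~\ref{maxmin}, there are admissible potentials $V_\ell$ with values in $[0,v\ell]$ and energy at most $W_\ell(v\ell)+1$. We extend them by $0$ outside $\ell S$ and set $U_\ell=\e V_\ell$. Let $\mu$ be a vague limit of the measures
\[
\e^d\sum_{\{x,y\}\in\B_\ell}\phi_{x,y}\big(V_\ell(y)-V_\ell(x)\big)\,\frac{\delta_{\e X(x)}+\delta_{\e X(y)}}2 .
\]
Its mass is at most $w$.

By a diagonal argument, for each $A\in\mathcal A$ the measure $\e^d\sum_xU_\ell(x)\one_A(\tau_x\tilde\om)\delta_{\e x}$ converges vaguely. The limit is additive in $A$ and, by \eqref{erg}, is at most $vm\cP_0(A)\,dx$. These limits define a positive functional of norm at most $vm$ on a dense subspace of $L^1(S\times\Omega_0)$. Hence there is $u$, with values in $[0,v]$, such that
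\begin{equation}\label{2s}
\e^d\sum_xU_\ell(x)\chi(\e x)g(\tau_x\tilde\om)\to m\int\chi(x)\,\E_0[u(x,\cdot)g]\,dx
\end{equation}
for $\chi\in C_c(S)$ and simple $g\in\mathcal G$. Using \eqref{erg} for $|g-g'|$, we extend \eqref{2s} to all $g\in\mathcal G$. Item (i) follows, after a change of $u$ on a null set.

We prove (ii). Let $g\in\mathcal H_n$ and $0\le\chi\in C_c(S)$. On $\Gamma_n$, convexity gives $s\le n+n\phi_{0,z}(s)$ for all $s$. For large $\ell$, a pair with $\chi(\e x)g_{x,y}\ne0$ either belongs to $\B_\ell$ or has $V_\ell(x)=V_\ell(y)$. Therefore
\[
\e^d\sum_{x,y}\chi(\e x)\,g_{x,y}\big(U_\ell(y)-U_\ell(x)\big)\le C\e .
\]
In the term containing $U_\ell(y)$ we can replace $\chi(\e x)$ by $\chi(\e y)$, with an error $o(1)$. By \eqref{2s} and the $\iota$-invariance of $\nu$, we get
\[
\int dx\,\chi(x)\int g(\om,z)\big(u(x,\tau_z\om)-u(x,\om)\big)\,d\nu\le0 .
\]
Since $\mathcal H$ is countable and each $\mathcal H_n$ is dense, (ii) follows.

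We prove (iii). The r.h.s.\ of \eqref{LB} is continuous in $(j_b,\Phi^*(b))$, so we may take $b\in\mathcal W$. By Young's inequality,
\begin{multline*}
\e^d\sum_{\{x,y\}\in\B_\ell}\chi_{x,y}\,\phi_{x,y}\big(V_\ell(y)-V_\ell(x)\big)\\
\ge\e^{d-1}\sum_{\{x,y\}\in\B_\ell}\chi_{x,y}\,b_{x,y}\big(U_\ell(y)-U_\ell(x)\big)-\e^d\sum_{\{x,y\}}\chi_{x,y}\,\phi^*_{x,y}(b_{x,y}).
\end{multline*}
The l.h.s.\ tends to $\int\chi\,d\mu$, and the last term tends to $-\Phi^*(b)\int\chi\,dx$.

Consider a pair outside $\B_\ell$ with $\chi_x\ne0$ and $U_\ell(x)\ne U_\ell(y)$. Either $y\notin\ell S$, or $x$ and $y$ lie in different electrodes. In both cases $|y-x|\ge c'\ell$ for some $c'=c'(\chi)>0$. By sublinearity, $|\xi_{x,y}|\ge c'\ell/2$ for large $\ell$. By \eqref{long}, the first sum in the r.h.s.\ can therefore be extended to all pairs, with an error $o(1)$. Now \eqref{sbpeq} and \eqref{2s} give \eqref{LB}.
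\end{proof}

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{end}

\subsection{Smoothing of a limit point}
Let $\tilde\om$, $v$, $w$, $u$ and $\mu$ be as in Proposition~\ref{limitpoint}, and extend $u$ by $0$ for $x\notin S$. Let $\varrho_\delta$ be a smooth probability density supported in the ball of radius $\delta$. Set $u_\delta=\varrho_\delta*u$ (convolution in $x$) and $\mu_\delta=\varrho_\delta*\mu$. Every function $u_\delta(x,\cdot)$ is monotone. Taking $\chi=\varrho_\delta(x-\cdot)$ in \eqref{LB} we get, for every flow $b$,
\begin{equation}\label{moll}
\E_0\big[\nabla_xu_\delta(x,\cdot)\cdot j_b\big]-\Phi^*(b)\le\mu_\delta(x)\qquad\text{if }\bar B(x,\delta)\subset S .
\end{equation}

We now shift $u_\delta$ to recover the boundary conditions. Take smooth functions $\zeta_\pm:\R\to[0,1]$ with sum $1$, such that $\zeta_+=0$ on $(-\infty,-\frac14]$ and $\zeta_-=0$ on $[\frac14,\infty)$. For $\sigma\in\{\pm1\}^d$ let $\zeta_\sigma(x)=\prod_i\zeta_{\sigma_i}(x_i)$ and $y_\sigma=2(\sigma_1,-\sigma_2,\dots,-\sigma_d)$. For $\delta<1/12$ and $x\in\bar\Lambda$ define
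\begin{align*}
\tilde u_\delta(x,\om)&=\sum_\sigma\zeta_\sigma(x)\,u_\delta(x+\delta y_\sigma,\om),\\
\Xi_\delta(x,\om)&=\sum_\sigma\zeta_\sigma(x)\,\nabla_xu_\delta(x+\delta y_\sigma,\om),\\
M_\delta(x)&=\sum_\sigma\zeta_\sigma(x)\,\mu_\delta(x+\delta y_\sigma).
\end{align*}
Then $\tilde u_\delta(x,\cdot)$ is monotone, $\tilde u_\delta=0$ on $F_-$ and $\tilde u_\delta=v$ on $F_+$. If $\zeta_\sigma(x)\ne0$, then $\bar B(x+\delta y_\sigma,\delta)\subset S$. So \eqref{moll} gives, for every flow $b$ and every $x\in\Lambda$,
\begin{equation}\label{M1}
\E_0\big[\Xi_\delta(x,\cdot)\cdot j_b\big]\le M_\delta(x)+\Phi^*(b).
\end{equation}
The functions $\zeta_\sigma$ are Lipschitz and sum to $1$. Hence
\begin{equation}\label{M2}
\int_\Lambda M_\delta\,dx\le(1+C\delta)\,w .
\end{equation}
Also, $\nabla_x\tilde u_\delta-\Xi_\delta=\sum_\sigma\nabla\zeta_\sigma(x)\big(u_\delta(x+\delta y_\sigma,\om)-u(x,\om)\big)$. Therefore
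\begin{equation}\label{M3}
|\nabla_x\tilde u_\delta-\Xi_\delta|\le Cv,\qquad \lim_{\delta\downarrow0}\|\nabla_x\tilde u_\delta-\Xi_\delta\|_{L^1(\Lambda\times\Omega_0)}=0,
\end{equation}
with $C$ independent of $\delta$.

\subsection{Proof of Theorem \ref{T2}}
Apply Proposition~\ref{UB} to the profiles with $N=1$ and $u_1(x)=v'(x_1+\frac12)$, where $v'$ is rational and $v'e_1\in\cD$. Letting $v'\downarrow v$ gives $\limsup_\ell w_\ell(v)\le\bar\phi(ve_1)$.

For the lower bound, consider the nonnegative convex function $t\mapsto\inf\{\bar\phi(a):a_1=t\}$. It is finite near $v$ and equals $\bar\phi(ve_1)$ at $v$. Let $J$ be a subgradient at $v$. The convex function
\[
G(a)=\sup_{b\ {\rm flow}}\big\{a\cdot\E_0[j_b]-\Phi^*(b)\big\}
\]
coincides with $\bar\phi$ near $ve_1$, by \eqref{thomson}. Thus $ve_1$ is a local, and hence global, minimum point of $G(a)-Ja_1$. In other words,
\[
G(a)\ge\bar\phi(ve_1)+J(a_1-v)\qquad\forall a\in\R^d .
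\]
By irreducibility, $\tilde u_\delta$ and $\Xi_\delta$ a.s.\ do not depend on $\om$. Then \eqref{M1} reads $G(\Xi_\delta(x))\le M_\delta(x)$. By \eqref{M3} and the boundary values of $\tilde u_\delta$, we have $\int_\Lambda\Xi_\delta\cdot e_1\,dx\to v$. Integrating over $\Lambda$ and using \eqref{M2}, we get $w\ge\bar\phi(ve_1)$.\qed

\subsection{Proof of Theorem \ref{T1}}
The affine profile gives $\bar W(v)\le\bar\phi(ve_1)<\infty$. The main point is to show that, on $\Omega_{\rm typ}$,
\begin{equation}\label{liminf}
\bar W((1-\theta)v)\le w=\liminf_\ell w_\ell(v)\qquad\forall v>0,\ \forall\theta\in(0,1).
\end{equation}
We may assume $w<\infty$.

\smallskip\noindent\emph{Step 1: a profile.}
Take the standard triangulation of $\bar\Lambda$ with mesh $1/n$. At each vertex, round $\tilde u_\delta(\cdot,\om)$ down to a multiple of $v/n^2$, and let $\hat u(\cdot,\om)$ be the piecewise affine interpolation of these values. This operation preserves the order and the boundary values, and it has finitely many outcomes $u_1,\dots,u_N$. Together with the sets $A_\alpha=\{\om:\hat u(\cdot,\om)=u_\alpha\}$, they form a profile with voltage $v$. The functions $(1-\theta)u_\alpha$ form a profile with voltage $(1-\theta)v$.

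For fixed $\delta$, the second derivatives of $\tilde u_\delta$ in $x$ are bounded uniformly in $\om$. So we can choose $n=n(\delta)$ such that $|\nabla_x\hat u-\nabla_x\tilde u_\delta|\le\delta v$. By \eqref{M3}, the field $\Delta=\nabla_x\hat u-\Xi_\delta$ satisfies $|\Delta|\le C_0$, with $C_0$ independent of $\delta$. It tends to $0$ in $L^1(\Lambda\times\Omega_0)$ as $\delta\downarrow0$.

\smallskip\noindent\emph{Step 2: the error $\Delta$.}
Let $K=dC_0/\theta$. Since $\bar\phi$ is finite, there are planes $k_i^\pm$ of slope $\pm Ke_i$ with $\Phi(k_i^\pm)<\infty$. They do not depend on $\delta$.

Let $b$ be a flow. By Lemma~\ref{orth}--(ii) and continuity in $x$, we have $u_\delta(\cdot,\tau_z\om)=u_\delta(\cdot,\om)$ at a.e.\ pair with $b\ne0$. Since $\Delta(x,\om)$ is determined by $u_\delta(\cdot,\om)$, Lemma~\ref{orth}--(iii) applies with $r=(\Delta_i(x,\cdot))_\pm$ and $h=k_i^\pm$. Summing over $i$ and over the signs, we get
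\begin{equation}\label{err}
\E_0\big[\Delta(x,\cdot)\cdot j_b\big]\le\theta\,\Phi^*(b)+R_\delta(x),
\end{equation}
where
\[
R_\delta(x)=\frac1K\int|\Delta(x,\om)|\sum_{i,\pm}\phi(k_i^\pm)\,d\nu .
\]
By dominated convergence, $\int_\Lambda R_\delta\,dx\to0$ as $\delta\downarrow0$.

\smallskip\noindent\emph{Step 3: proof of \eqref{liminf}.}
Fix $x$ in the interior of a simplex. Let $b_\alpha$ be the flow given by Proposition~\ref{dual} for the set $A_\alpha$ and the slope $(1-\theta)\nabla u_\alpha(x)$. These flows live on disjoint subnetworks. Hence $b=\sum_\alpha b_\alpha$ is a flow, $\Phi^*(b)=\sum_\alpha\Phi^*(b_\alpha)$ and $j_{b_\alpha}=\one_{A_\alpha}j_b$. By \eqref{M1} and \eqref{err},
\begin{align*}
\sum_\alpha\bar\phi_{A_\alpha}\big((1-\theta)\nabla u_\alpha(x)\big)
&\le(1-\theta)\,\E_0\big[(\Xi_\delta+\Delta)(x,\cdot)\cdot j_b\big]-\Phi^*(b)\\
&\le(1-\theta)\big(M_\delta(x)+R_\delta(x)\big)-\theta^2\,\Phi^*(b)\\
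&\le M_\delta(x)+R_\delta(x).
\end{align*}
Integrate over $\Lambda$, use \eqref{M2} and let $\delta\downarrow0$. This proves \eqref{liminf}.

\smallskip\noindent\emph{Step 4: conclusion.}
Apply Proposition~\ref{UB} to a minimizing sequence of profiles for each rational voltage. Multiplying a profile by a factor in $(0,1)$ does not increase its energy, so $\bar W$ is nondecreasing on $(0,\infty)$. Together with \eqref{liminf}, this shows that on a typical set
\[
\limsup_\ell w_\ell(v_1)\le\bar W(v_2)\le\liminf_\ell w_\ell(v_3)\qquad\forall\,0<v_1<v_2<v_3 .
\]
The same holds, with the order of the fields reversed, for negative fields. The functions $w_\ell$ are nonnegative, convex, and eventually bounded on each compact interval. Hence they are eventually equi-Lipschitz on each compact interval. Letting $v_1,v_3\to v_2$ gives \eqref{main} and the convexity of $\bar W$.

The numbers $\ell^{1-d}I_\ell$ are subgradients of $w_\ell$ at $v$. They are eventually bounded, and by \eqref{main} their limit points are subgradients of $\bar W$ at $v$.

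Finally, if the network is irreducible, then in any profile one set $A_\alpha$ has full measure. Every Lipschitz function as in \eqref{single} is approximated by its piecewise affine interpolations, whose gradients are bounded and converge a.e. Since $\bar\phi$ is continuous, \eqref{single} follows.\qed

\section{Proof of the corollaries}\label{appl}

\begin{proof}[Proof of Corollary \ref{C1}]
For a Poisson process,
\[
\Phi(a\cdot z)\le\frac{m^2}2\int e^{-2|z|/\gamma}\cosh(a\cdot z)\,dz,
\]
which is finite for $|a|<2/\gamma$. The network is irreducible and reflection invariant, so Theorem~\ref{T2} gives (i).

For (ii), fix a bounded interval to which the marks belong with positive probability, and a small $\eta>0$. A.s., for large $\ell$, there are nodes with marks in this interval within distance $\eta\ell$ of each of the points $0$ and $\pm(\frac12+\eta)\ell e_1$. They give a path of two filaments between the electrodes, each of length at most $(\frac12+3\eta)\ell$. On one of the two, the voltage drop is at least $|v|\ell/2$. Letting $\eta\downarrow0$, we get $\liminf_\ell\ell^{-1}\log W_\ell(v\ell)\ge(|v|-2/\gamma)/2$.

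Since $\cosh s-1\ge s^2/2$, we have $\bar\phi(ve_1)\ge\frac12mD_{1,1}v^2$. For bounded $f$, dominated convergence gives
\[
\lim_{v\to0}v^{-2}\Phi\big(v(z_1+\nabla f)\big)=\frac12\int c_{0,z}(z_1+\nabla f)^2\,d\nu .
\]
The infimum of the r.h.s.\ over $f$ is $\frac12mD_{1,1}$. This proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Shift the lattice by an independent uniform vector in its unit cell. Then (A1)--(A3) hold. Since typical sets are translation invariant, the conclusion of Theorem~\ref{T1} transfers to the unshifted lattice. It remains to check that $\bar\phi$ is finite.

Choose $K<\infty$ such that the edges with $K_e>K$ form a subcritical percolation. The diameter of the cluster $C_x$ of a node $x$ then has an exponential tail \cite{G}. Let $o(x)$ be the barycentre of $C_x$. The function $f(\tau_x\om)=a\cdot(o(x)-x)$ is sublinear by Lemma~\ref{sub}. The corresponding plane $h_{x,y}=a\cdot(o(y)-o(x))$ vanishes on the edges with $K_e>K$. On the other edges,
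\[
\phi_e(h_{x,y})\le K+K|a|^p\,(1+{\rm diam}\,C_x+{\rm diam}\,C_y)^p,
\]
which has finite mean. Hence $\bar\phi(a)<\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C3}]
In the first case, $\Phi(a\cdot z)\le m|a|\,\E_0[\sum_zt_{0,z}|z|]<\infty$. So \eqref{main} holds in both cases. Let $V$ be admissible for $W_\ell(\ell)$, with values in $[0,\ell]$. Its energy is the integral over $s\in(0,\ell)$ of the capacity of the directed cut from $\{V\le s\}$ to $\{V>s\}$. Hence $W_\ell(\ell)/\ell$ is the minimal capacity of a cut. After collapsing each electrode to one node the network is finite, and the max-flow min-cut theorem identifies this number with the maximal flow.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ACG} R.~Alicandro, M.~Cicalese, A.~Gloria; \emph{Integral representation results for energies defined on stochastic lattices and application to nonlinear elasticity}. Arch. Ration. Mech. Anal. {\bf 200} (2011).
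\bibitem{CD} L.~Carbone, R.~De Arcangelis; \emph{Unbounded functionals in the calculus of variations}. Chapman \& Hall/CRC, 2002.
\bibitem{CT} R.~Cerf, M.~Th\'eret; \emph{Law of large numbers for the maximal flow through a domain of $\R^d$ in first passage percolation}. Trans. Amer. Math. Soc. {\bf 363} (2011).
\bibitem{DV} D.J.~Daley, D.~Vere-Jones; \emph{An introduction to the theory of point processes}. Springer, 1988.
\bibitem{DM} G.~Dal Maso, L.~Modica; \emph{Nonlinear stochastic homogenization and ergodic theory}. J. Reine Angew. Math. {\bf 368} (1986).
\bibitem{DS} F.~Delbaen, W.~Schachermayer; \emph{A general version of the fundamental theorem of asset pricing}. Math. Ann. {\bf 300} (1994).
\bibitem{DG} M.~Duerinckx, A.~Gloria; \emph{Stochastic homogenization of nonconvex unbounded integral functionals with convex growth}. Arch. Ration. Mech. Anal. {\bf 221} (2016).
\bibitem{F1} A.~Faggionato; \emph{Miller--Abrahams random resistor network, Mott random walk and 2-scale homogenization}. arXiv:2002.03441.
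\bibitem{F2} A.~Faggionato; \emph{Scaling limit of the directional conductivity of random resistor networks on simple point processes}. arXiv:2108.11258.
\bibitem{F3} A.~Faggionato; \emph{Stochastic homogenization of random walks on point processes}. Ann. Inst. H. Poincar\'e Probab. Statist. {\bf 59} (2023).
\bibitem{G} G.~Grimmett; \emph{Percolation}. Second edition, Springer, 1999.
\bibitem{JKO} V.V.~Jikov, S.M.~Kozlov, O.A.~Oleinik; \emph{Homogenization of differential operators and integral functionals}. Springer, 1994.
\bibitem{K} H.~Kesten; \emph{Surfaces with minimal random weights and maximal flows: a higher dimensional version of first-passage percolation}. Illinois J. Math. {\bf 31} (1987).
\bibitem{MK} V.A.~Marchenko, E.Ya.~Khruslov; \emph{Homogenization of partial differential equations}. Birkh\"auser, 2006.
\bibitem{MA} A.~Miller, E.~Abrahams; \emph{Impurity conduction at low concentrations}. Phys. Rev. {\bf 120} (1960).
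\bibitem{Mi} G.J.~Minty; \emph{Monotone networks}. Proc. Roy. Soc. London Ser. A {\bf 257} (1960).
\bibitem{NSS} S.~Neukamm, M.~Sch\"affner, A.~Schl\"omerkemper; \emph{Stochastic homogenization of nonconvex discrete energies with degenerate growth}. SIAM J. Math. Anal. {\bf 49} (2017).
\bibitem{O} S.~Ovchinnikov; \emph{Max-min representation of piecewise linear functions}. Beitr\"age Algebra Geom. {\bf 43} (2002).
\bibitem{PR} M.~Pollak, I.~Riess; \emph{A percolation treatment of high-field hopping transport}. J. Phys. C {\bf 9} (1976).
\bibitem{Re} S.~Redner; \emph{Directed and diode percolation}. Phys. Rev. B {\bf 25} (1982).
\bibitem{RT} R.~Rossignol, M.~Th\'eret; \emph{Existence and continuity of the flow constant in first passage percolation}. Electron. J. Probab. {\bf 23} (2018).
\bibitem{RS} M.~Ruf, M.~Sch\"affner; \emph{New homogenization results for convex integral functionals and their Euler--Lagrange equations}. Calc. Var. Partial Differential Equations {\bf 63} (2024).
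\bibitem{RZ} M.~Ruf, C.I.~Zeppieri; \emph{Stochastic homogenization of degenerate integral functionals with linear growth}. Calc. Var. Partial Differential Equations {\bf 62} (2023).
\bibitem{SK} J.P.~Straley, S.W.~Kenkel; \emph{Percolation theory for nonlinear conductors}. Phys. Rev. B {\bf 29} (1984).
\bibitem{ZP} V.V.~Zhikov, A.L.~Pyatnitskii; \emph{Homogenization of random singular structures and random measures}. Izv. Math. {\bf 70} (2006).
\end{thebibliography}

\end{document}
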